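\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lem}[main]{Lemma}
\newtheorem*{them}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Y}{\mathscr{Y}}
\DeclareMathOperator{\kod}{Kod}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title{Kodaira Dimension, the Yamabe Problem,\\ and the Dirac Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Albanese and LeBrun proved that the Kodaira dimension of a compact complex surface, when non-negative, determines the sign of its Yamabe invariant. This extended a theorem of LeBrun on surfaces of K\"ahler type. We give a short proof of the extension, in which the linear Dirac equation replaces both minimal hypersurfaces and the Seiberg--Witten equations. The key point is that, on a suitable double cover, the exceptional curves of a blow-up contribute nothing to the Lichnerowicz formula for positive spinors.
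\end{abstract}

The {\em Yamabe invariant} \cite{kob,sch} of a smooth closed $4$-manifold $M$ is the real number
$$
\Y(M)=\sup_{\gamma}\,\inf_{g\in\gamma}\frac{\int_M s_g\,d\mu_g}{\big(\int_M d\mu_g\big)^{1/2}},
$$
where $\gamma$ runs through the conformal classes on $M$ and $s_g$ is the scalar curvature. It is positive exactly when some metric on $M$ has $s_g>0$ everywhere.

If $M$ is a compact connected complex surface, it also has a {\em Kodaira dimension} $\kod(M)\in\{-\infty,0,1,2\}$, the order of growth in $j$ of $h^0(M,K^{\otimes j})$. The surface is obtained from a {\em minimal model} $X$ by finitely many blow-ups, so that $M\approx X\#k\overline{\CP}_2$, and $X$ has the same $\kod$ and $b_1$ as $M$. The link between $\Y$ and $\kod$ was found by LeBrun \cite[Theorems A and 2, Corollary 1]{lky}.

\begin{them}[LeBrun]
Let $M$ be a compact complex surface with minimal model $X$.
\begin{enumerate}
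\item[\rm (i)] If $b_1(M)$ is even, then $\Y(M)$ is positive when $\kod(M)=-\infty$, zero when $\kod(M)\in\{0,1\}$, and negative when $\kod(M)=2$.
\item[\rm (ii)] If $\kod(M)=2$, then $\Y(M)=\Y(X)$.
\item[\rm (iii)] If $M$ is elliptic, then $\Y(M)\geq 0$.
\end{enumerate}
\end{them}

Surfaces with $b_1$ even are those of K\"ahler type. Starting from this theorem, Albanese and LeBrun \cite{al} settled the non-K\"ahler case, and so obtained the following two results.

\begin{main}\label{sign}
Every compact complex surface $M$ with $\kod(M)\neq-\infty$ satisfies
\begin{eqnarray*}
\Y(M)=0&\Longleftrightarrow&\kod(M)\in\{0,1\},\\
\Y(M)<0&\Longleftrightarrow&\kod(M)=2.
\end{eqnarray*}
\end{main}

\begin{main}\label{model}
Every compact complex surface with $\kod\neq-\infty$ has the same Yamabe invariant as its minimal model.
\end{main}

We give a simpler proof of both, from the same starting point. What must be shown is that a surface with $b_1$ odd and $\kod\geq0$ has no metric of positive scalar curvature. For $\kod=0$, the proof in \cite{al} quotes Taubes \cite{taubes}; another proof is in \cite{alba}. For $\kod=1$, it offers two arguments. One uses the Schoen--Yau method \cite{sy}, and so needs the existence and regularity of mass-minimizing currents. The other uses Kronheimer's construction \cite{kron} of approximate Seiberg--Witten solutions from taut foliations. One can also appeal to much more general, and harder, theorems on enlargeable or essential manifolds \cite{cs,cll,openai}.

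The classical Dirac-operator method of Gromov and Lawson \cite{gl} handles the minimal surfaces in question. However, it needs a spin cover, as does its recent strengthening \cite{mwxyz}, and after one blow-up no cover is spin. One may use a spin$^c$ structure instead (see, for example, \cite{listing}), but the curvature of the determinant line bundle then competes with the scalar curvature. Our observation is that, for these surfaces, a double cover makes this curvature {\em anti-self-dual, whatever the original metric}. It then acts trivially on positive spinors, and the classical method goes through using line bundles alone.

In \S\ref{reduction}, we reduce the theorems to a lemma about circle bundles. This follows the plan of \cite{al}, but treats $\kod=0$ and $\kod=1$ together. In \S\ref{dirac}, we prove the lemma. In \S\ref{remarks}, we discuss the antecedents and the limits of the argument.

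\section{Reduction to a Single Lemma}\label{reduction}

The following statement is \cite[Lemma C]{al}, extended to allow genus one and trivial bundles. It will be proved in \S\ref{dirac}.

\begin{lem}\label{key}
Let $N\to\Sigma$ be a principal circle bundle over a closed connected oriented surface of genus $\geq1$, and give $X=N\times S^1$ either orientation. Then, for every $k\geq0$, the manifold $M=X\#k\overline{\CP}_2$ has no metric of positive scalar curvature.
\end{lem}

To apply it, we need a structure theorem found in the work of Wall \cite{wall} and Br\^{\i}nz\u{a}nescu \cite{brin}, and rederived in \cite[\S1]{al}. We include a proof from three textbook facts. In the first two, $\varpi:X\to C$ is an elliptic fibration of a minimal surface, with connected fibers.

\begin{enumerate}
\item[(a)] If the monodromy on the homology of a smooth fiber is trivial around $x\in C$, then the fiber over $x$ is a smooth elliptic curve, possibly with multiplicity. This is read from Kodaira's list of fibers \cite[\S\S V.7--V.10]{bhpv}.
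\item[(b)] If the multiple fibers are $m_iF_i$, then $K_X\cong\varpi^*\mathcal{L}\otimes\mathcal{O}\big(\sum(m_i-1)F_i\big)$ for a line bundle $\mathcal{L}$ of degree $\chi(\mathcal{O}_X)-\chi(C)$ \cite[\S V.12]{bhpv}.
\item[(c)] Let finitely many points $x_i$ of a compact Riemann surface $C$ be given integer weights $m_i\geq2$, with
$$\delta:=-\chi(C)+\sum\Big(1-\frac1{m_i}\Big)\geq0.$$
Then there is a finite connected branched cover $\Sigma\to C$ with ramification index $m_i$ at every point over $x_i$, and no other ramification \cite[\S2]{scott}.
\end{enumerate}

\begin{prop}\label{structure}
A minimal elliptic surface $X$ with $b_1$ odd and $\kod\geq0$ has a finite unbranched cover diffeomorphic to $N\times S^1$, with $N$ as in Lemma~\ref{key}.
\end{prop}

\begin{proof}
Let $C^\circ\subset C$ be the set of regular values of $\varpi:X\to C$, let $X^\circ$ be its preimage, and let $F$ be a regular fiber.

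We first check that a class $\xi\in H^1(X,\QQ)$ which vanishes on $F$ comes from $C$. By the homotopy sequence of the bundle $X^\circ\to C^\circ$, we have $\xi|_{X^\circ}=\varpi^*\zeta$ for some $\zeta\in H^1(C^\circ,\QQ)$. Given a puncture $x$, take a small holomorphic disk in $X$ that meets $\varpi^{-1}(x)$ only at its center. Its boundary is annihilated by $\xi$, and projects to a loop winding a positive number of times around $x$. Hence $\zeta$ extends to $C$. Since $\pi_1(X^\circ)\to\pi_1(X)$ is onto, $\xi=\varpi^*\zeta$ on all of $X$.

Now $\varpi^*$ is injective on $H^1(C,\QQ)$, which has even dimension, whereas $b_1(X)$ is odd. So some $\xi$ is non-zero on $F$. By Poincar\'e duality on $F$, the monodromy therefore fixes a primitive class $\gamma_1\in H_1(F,\ZZ)$. Complete this to an oriented basis $\gamma_1,\gamma_2$. Every monodromy transformation has the form $\gamma_2\mapsto\gamma_2+n\gamma_1$, and changes the period ratio
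$$\tau=\int_{\gamma_2}dz\Big/\int_{\gamma_1}dz,\qquad \operatorname{Im}\tau>0,$$
to $\tau+n$. Thus $e^{2\pi i\tau}$ is a single-valued bounded holomorphic function on $C^\circ$. It extends to $C$, and so is constant. Hence $\tau$ is constant, every $n$ is zero, and the monodromy is trivial.

By (a), every fiber is now a smooth elliptic curve, possibly multiple, and so $c_2(X)=0$. Since $c_1^2(X)=0$ by (b), Noether's formula gives $\chi(\mathcal{O}_X)=0$. Whenever $j$ is divisible by all the multiplicities $m_i$, it follows that $K_X^{\otimes j}$ is pulled back from a line bundle of degree $j\delta$ on $C$. As $\kod(X)\geq0$, we must have $\delta\geq0$. Let $\Sigma\to C$ be the cover given by (c). By Riemann--Hurwitz, $\Sigma$ has genus $\geq1$.

Let $\widehat X$ be the normalization of $X\times_C\Sigma$. Near a point of a fiber of multiplicity $m$, the fiber product is given by $z^m=w^m$, where $z$ is one of two local coordinates on $X$ and $w$ is a coordinate on $\Sigma$. Normalization separates the $m$ sheets $w=e^{2\pi ir/m}z$. So $\widehat X\to X$ is an unbranched cover, and $\widehat X\to\Sigma$ is a submersion, still with trivial monodromy. The translation groups $H_1(F,\RR)/H_1(F,\ZZ)$ of its fibers are therefore all identified with $\RR^2/\ZZ^2$, making $\widehat X\to\Sigma$ a smooth principal torus bundle. Such a bundle is classified by its Chern class in $H^2(\Sigma,\ZZ^2)=\ZZ^2$, which a change of basis puts in the form $(n,0)$. Hence $\widehat X\approx N\times S^1$.
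\end{proof}

\begin{prop}\label{suffices}
Theorems \ref{sign} and \ref{model} follow from Lemma \ref{key}.
\end{prop}

\begin{proof}
If $b_1(M)$ is even, both follow from parts (i) and (ii) of LeBrun's theorem. Suppose that $b_1(M)$ is odd. By the classification of surfaces \cite[Chapter VI]{bhpv}, $\kod(M)$ is then $0$ or $1$, and both $M$ and its minimal model $X$ are elliptic. So $\Y(M)\geq0$ by part (iii). The cover of $X$ in Proposition \ref{structure} induces a cover of $M$ diffeomorphic to $(N\times S^1)\#k\overline{\CP}_2$ for some $k$. A metric of positive scalar curvature on $M$ would lift to this cover, so Lemma \ref{key} gives $\Y(M)\leq0$. The same reasoning applies to $X$. Thus $\Y(M)=0=\Y(X)$, which proves both theorems in this case.
\end{proof}

\section{Proof via the Dirac Operator}\label{dirac}

We call a closed form {\em integral} if its de Rham class comes from integral cohomology. On an oriented $4$-manifold, we call a closed $2$-form {\em characteristic} if its class comes from an integral lift of $w_2$. A characteristic form remains characteristic if we pull it back to a cover, or add twice an integral form to it. We write $\sigma$ for the signature, and $\psi^+$ for the self-dual part of $\psi$.

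Apart from the Hodge theorem, the only analysis we need is the following standard spin$^c$ version of Lichnerowicz's argument.

\begin{prop}\label{lich}
Let $(W,g)$ be a closed oriented Riemannian $4$-manifold, and let $\psi$ be a characteristic $2$-form with $\int_W\psi\wedge\psi>\sigma(W)$. Then
$$\min_W s_g\leq4\sqrt2\,\pi\,\max_W|\psi^+|.$$
\end{prop}

\begin{proof}
Since $\psi$ is characteristic, there is a spin$^c$ structure whose determinant line bundle has a unitary connection with curvature $-2\pi i\psi$. The associated Dirac operator $D$, from positive to negative spinors, satisfies the index and Lichnerowicz formulas \cite[Appendix D]{lm}
$$
\ind D=\frac18\Big(\int_W\psi\wedge\psi-\sigma(W)\Big),\qquad
D^*D=\nabla^*\nabla+\frac{s_g}{4}-\pi i\,\psi^+\cdot\ .
$$
Here Clifford multiplication by $\psi^+$ has operator norm $\sqrt2\,|\psi^+|$. The index is positive, so $D\Phi=0$ for some positive spinor $\Phi\not\equiv0$. Integration gives
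$$0\geq\int_W\Big(\frac{s_g}{4}-\sqrt2\,\pi|\psi^+|\Big)|\Phi|^2\,d\mu_g,$$
and the claim follows.
\end{proof}

From now on, $X=N\times S^1$ and $M=X\#k\overline{\CP}_2$ are as in Lemma \ref{key}, and $g$ is an arbitrary metric on $M$. Note that $X$ is spin, because $N$ is parallelizable, and that $\sigma(X)=0$, because $X$ bounds $N\times D^2$.

The double cover of the $S^1$ factor gives a double cover of $X$ by itself. This induces a double cover
$$M'=X\#2k\overline{\CP}_2\longrightarrow M,$$
which we equip with the pulled-back metric $g'$. Let $f:M'\to X$ be a smooth degree-one map collapsing the $2k$ summands.

\begin{lemma}\label{asd}
There is a characteristic $2$-form $\varphi$ on $(M',g')$, orthogonal to $f^*H^2(X,\RR)$ under the intersection pairing, such that
$$\varphi^+=0\qquad\text{and}\qquad\int_{M'}\varphi\wedge\varphi=\sigma(M').$$
\end{lemma}

\begin{proof}
The deck involution $\iota$ is an orientation-preserving isometry that interchanges the $2k$ summands in pairs. Choose one summand from each pair, let $E_1,\ldots,E_k$ be generators of their second cohomology groups, and set
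$$e=\sum_{j=1}^k(E_j-\iota^*E_j)\in H^2(M',\ZZ).$$
This class is orthogonal to $f^*H^2(X,\RR)$, reduces to $w_2(M')$ because $X$ is spin, and has square $-2k=\sigma(M')$. Let $\varphi$ be its harmonic representative. Since $\iota^*e=-e$, we have $\iota^*\varphi=-\varphi$, and hence $\iota^*\varphi^+=-\varphi^+$.

On the other hand,
$$b_+(M')=b_+(X)=b_+(M).$$
Pull-back is injective on self-dual harmonic forms, so every self-dual harmonic form on $M'$ comes from $M$, and is therefore $\iota$-invariant. In particular, $\iota^*\varphi^+=\varphi^+$. Thus $\varphi^+=0$.
\end{proof}

The form $\varphi$ gives a Dirac operator of index zero whose Lichnerowicz formula has no extra curvature term. The next lemma lets us make the index positive at arbitrarily small cost.

\begin{lemma}\label{divisible}
There is a closed $2$-form $\omega$ on $X$ with $\int_X\omega\wedge\omega=2$ such that, for every integer $\ell\geq1$, the form $\omega/\ell$ becomes integral on some finite cover $X_\ell\to X$.
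\end{lemma}

\begin{proof}
We omit pull-backs from the notation. Let $t$ be the coordinate on $S^1=\RR/\ZZ$. Let $\eta$ be a real connection form on $N$ with integral $1$ on each fiber, chosen to be the product connection if the bundle is trivial.

If $\alpha$ is an integral $1$-form on $\Sigma$, then $\alpha\wedge\eta$ is an integral $2$-form on $N$. Indeed, it is closed because $\alpha\wedge d\eta$ comes from a $3$-form on $\Sigma$. If the bundle is trivial, it is a product of integral forms. Otherwise, the Gysin sequence
$$H^0(\Sigma)\xrightarrow{\ c_1\ }H^2(\Sigma)\longrightarrow H^2(N)\longrightarrow H^1(\Sigma)\longrightarrow0$$
shows that fiber integration $H^2(N)\to H^1(\Sigma)$ is surjective over $\ZZ$ and injective over $\RR$. As it sends $[\alpha\wedge\eta]$ to $\pm[\alpha]$, the claim follows.

Since $\Sigma$ has positive genus, it carries integral $1$-forms $\alpha,\beta$ with $\int_\Sigma\alpha\wedge\beta=\pm1$. Set
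$$\omega=\alpha\wedge\eta+\beta\wedge dt.$$
Then $\int_X\omega\wedge\omega=\pm2$, and we choose the sign of $\beta$ to get $+2$. Let $\Sigma_\ell\to\Sigma$ be the finite cover defined by the kernel of $\pi_1(\Sigma)\to H_1(\Sigma,\ZZ/\ell)$, and let $X_\ell\to X$ be the induced cover. The forms $\alpha/\ell$ and $\beta/\ell$ are integral on $\Sigma_\ell$. By the previous paragraph, applied to the pulled-back circle bundle,
$$\omega/\ell=(\alpha/\ell)\wedge\eta+(\beta/\ell)\wedge dt$$
is integral on $X_\ell$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Pull the cover $X_\ell\to X$ back by $f$ to obtain a cover $p:M_\ell\to M'$, of finite degree $d$, and give it the metric $p^*g'$. By Lemmas \ref{asd} and \ref{divisible}, the form
$$\psi=p^*\Big(\varphi+\frac2\ell f^*\omega\Big)$$
is characteristic. The signature is multiplicative under finite covers, so
$$\int_{M_\ell}\psi\wedge\psi=d\,\Big(\sigma(M')+\frac{8}{\ell^2}\Big)>\sigma(M_\ell).$$
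Since $\varphi^+=0$, Proposition \ref{lich} gives
$$\min_M s_g\leq\frac{8\sqrt2\,\pi}{\ell}\,\max_{M'}\big|(f^*\omega)^+\big|_{g'}.$$
The maximum on the right does not depend on $\ell$. Letting $\ell\to\infty$, we conclude that $\min_M s_g\leq0$.
\end{proof}

By Proposition \ref{suffices}, this completes the proof of Theorems \ref{sign} and \ref{model}.

\section{Antecedents and Open Questions}\label{remarks}

Twisting the Dirac operator by bundles of small curvature on large covers is the method of Gromov and Lawson \cite{gl}. Producing such bundles as roots of a line bundle, as Lemma \ref{divisible} does, is also a known device; see Gromov \cite{gromov}. Linear spin$^c$ estimates in the spirit of Proposition \ref{lich} were applied to Yamabe invariants by Gursky and LeBrun \cite{gursky}. The fact behind Lemma \ref{asd}, that the double cover of $N\times S^1$ has no anti-invariant real cohomology, is used by Ishida, Matsuo, and Nakamura \cite[\S2.1]{imn} in $\mathrm{Pin}^-(2)$-monopole theory. What we add is its use to remove the exceptional classes from the Lichnerowicz formula.

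Like \cite{al}, we have quoted the K\"ahler case from \cite{lky}, and that case still rests on Seiberg--Witten theory. The hypothesis $\kod\neq-\infty$ is also unchanged. As explained in \cite[\S4]{al}, a blow-up lowers the Yamabe invariant of a primary Hopf surface, and among surfaces of class {\sf VII} the invariant can be either positive or zero.

Finally, the minimal-hypersurface argument of \cite{al} proves more than Theorems \ref{sign} and \ref{model} require: it allows any closed oriented summand $P$ in place of $k\overline{\CP}_2$. When $b_+(P)>0$, passing to the double cover increases $b_+$, and the proof of Lemma \ref{asd} breaks down. It would be interesting to know whether a linear argument of this kind can handle $P=\CP_2\#\overline{\CP}_2$.

\end{document}
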